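\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tw}{\mathbf{tw}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sm}{\setminus}

\title{Finding Induced Subgraphs with and without\\ Minimal Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fomin and Villanger proved that a largest induced subgraph of treewidth at most
$t$ in an $n$-vertex graph can be found in time $n^{\cO(t)}$ times the number of
potential maximal cliques, when these are given. By enumerating the potential
maximal cliques they obtained the running time $1.734601^n\cdot n^{\cO(t)}$.
We give short proofs of both statements, with better bounds. The first proof
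uses one recurrence and textbook facts about chordal graphs. The second uses no
potential maximal cliques. It guesses a little under a quarter of the vertices,
completes the solution by table lookup, and gives the running time
$1.71^n\cdot n^{\cO(t)}$.
\end{abstract}

\section{Introduction}

Many classical optimization problems ask for a largest vertex set of a graph $G$
that induces a subgraph of some simple kind. A natural way to measure simplicity
is to bound the treewidth by an integer $t$. For $t=0$ this gives
\textsc{Maximum Independent Set}, and for $t=1$ it gives \textsc{Maximum Induced
Forest}, the complement of \textsc{Minimum Feedback Vertex Set}. Trying all sets
of vertices solves the problem in time $2^n\cdot n^{\cO(t)}$. (Throughout,
$n^{\cO(t)}$ includes a polynomial factor also when $t=0$.)

The first algorithms to beat this bound treated one value of $t$ at a time; see
Robson~\cite{Robson86} for $t=0$ and Razgon~\cite{Razgon06} for $t=1$. Fomin and
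Villanger~\cite{FV10} handled all $t$ at once by means of the potential maximal
cliques of Bouchitt\'e and Todinca~\cite{BT01}. Their main theorem
\cite[Theorem~4]{FV10} concerns a graph $G$ with $n$ vertices and $m$ edges,
given with its sets $\Pi_G$ of potential maximal cliques and $\Delta_G$ of
minimal separators. It decides in time $\cO(n^{t+4}m(|\Pi_G|+|\Delta_G|))$
whether $G$ has an induced subgraph on $\ell$ vertices of treewidth at most $t$.
The proof rests on a lemma about extending minimal triangulations, on the
structure theory of~\cite{BT01}, and on a two-stage dynamic program with four
tables. A separate case analysis lists $\Pi_G$ in time $\cO(1.734601^n)$, and
the two parts together give the time $1.734601^n\cdot n^{\cO(t)}$. Fomin,
Todinca, and Villanger~\cite{FTV15} extended the dynamic program to properties
expressible in counting monadic second-order logic. Abrishami et
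al.~\cite{ACPRS24} replaced potential maximal cliques by suitable supersets, at
the price of a running time quadratic in the size of the given family.

Our first result is the main theorem of~\cite{FV10} with a smaller running time
and without $\Delta_G$ in the input.
\begin{itemize}
\item Given $G$ and $\Pi_G$, a largest induced subgraph of treewidth at most $t$
can be found in time $\cO(n^{t+3}|\Pi_G|)$ (Section~\ref{sec:pmc}).
\end{itemize}
Deleting vertices does not increase treewidth, so this answers the question
of~\cite{FV10} for every $\ell$. The algorithm has a single table. Its proof
needs three lemmas of a few lines each, and uses nothing about potential maximal
cliques beyond their definition. Our second result strengthens the exponential
bound of~\cite{FV10}, and its proof is independent of the first.
\begin{itemize}
\item Given only $G$, a largest induced subgraph of treewidth at most $t$ can be
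found in time $1.71^n\cdot n^{\cO(t)}$ (Section~\ref{sec:exp}).
\end{itemize}
The enumeration of $\Pi_G$ is thus bypassed, and we do not reprove it. The idea
is that once a large part of the solution is known, the rest lies in connected
sets whose closed neighborhoods miss almost all of that part. Such sets are few,
so the best solution inside each of them can be tabulated. We make no claim to
the best running time for particular values of $t$. For $t=1$, see~\cite{FGLS19}
and the conditional subexponential algorithm of~\cite{WW26}.

Several ingredients are borrowed. The recursion from a component to the
components left by a potential maximal clique is due to Bouchitt\'e and
Todinca~\cite{BT01}, and charging at most $n$ subproblems to each clique comes
from~\cite{FKTV08,FV10}. Lemmas~\ref{le:nbhd} and~\ref{le:descend} are forms of
known properties of minimal triangulations~\cite{KKS97,PS97,BT01}, which we
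prove directly. Lemma~\ref{le:sparse} replaces the extension lemma
of~\cite{FV10} by the argument that Lokshtanov, Vatshelle, and
Villanger~\cite{LVV14} used for independent sets. In Section~\ref{sec:exp},
Lemma~\ref{le:count} is a weak form of a lemma of Fomin and
Villanger~\cite{FV12}, proved by the usual percolation argument. The traversal
in Lemma~\ref{le:cut} is the familiar one that bounds the pathwidth of a tree by
a logarithm. Memoizing on connected subgraphs goes back to
Robson~\cite{Robson86}. Balancing $\binom{n}{\alpha n}$ against
$2^{(1-\alpha)n}$ was used in~\cite{FKTV08} to count minimal separators, and
Bliznets et al.~\cite{BFPV16} combined guessed clique separators with connected
sets to find chordal subgraphs. We have not seen the algorithm of
Section~\ref{sec:exp} elsewhere.

\section{Preliminaries}

Let $G=(V,E)$ be a simple undirected graph with $n\ge1$ vertices, listed in a
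fixed order. For $S\subseteq V$, we write $G[S]$ for the subgraph induced by $S$
and $G\sm S$ for $G[V\sm S]$. The set $N(S)$ consists of the vertices outside
$S$ with a neighbor in $S$, and $N[S]=S\cup N(S)$. Neighborhoods in a graph
other than $G$ carry a subscript. A nonempty set $S$ is \emph{connected} if
$G[S]$ is connected. Components are regarded as vertex sets, and the empty set
counts as a clique.

A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V$,
called \emph{bags}, such that the ends of each edge share a bag and the nodes
whose bags contain any given vertex form a nonempty subtree. It follows that the
nodes whose bags meet a connected set also form a subtree. The \emph{treewidth}
$\tw(G)$ is the least $t$ such that some tree decomposition has all bags of size
at most $t+1$. It does not increase on passing to a subgraph.

A graph is \emph{chordal} if it has no induced cycle of length at least four. A
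\emph{triangulation} of $G$ is a chordal graph on $V$ that contains $G$. It is
\emph{minimal} if it contains no other triangulation of $G$. The maximal cliques
of the minimal triangulations of $G$ are its \emph{potential maximal cliques},
and $\Pi_G$ is the set of all of them.

\begin{theorem}[standard; see \cite{Diestel}]\label{th:folk}
\leavevmode
\begin{itemize}
\item[(a)] A graph has treewidth at most $t$ if and only if it has a
triangulation in which all cliques have at most $t+1$ vertices.
\item[(b)] A chordal graph has a tree decomposition whose bags are its maximal
cliques.
\item[(c)] Let a graph be the union of two induced subgraphs whose common
vertices form a clique. If both are chordal, then so is the union. If both have
treewidth at most $t$, then so does the union.
\end{itemize}
\end{theorem}

We refer to the operation in (c) as \emph{gluing}. Section~\ref{sec:exp} also
uses the following recognition algorithm, as exhaustive search does.

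\begin{theorem}[Arnborg, Corneil, and Proskurowski \cite{ACP87}]\label{th:acp}
Whether an $n$-vertex graph has treewidth at most $t$ can be decided in time
$n^{\cO(t)}$.
\end{theorem}

\section{Induced subgraphs from potential maximal cliques}\label{sec:pmc}

The first lemma attaches a minimal triangulation to each solution. The other two
show how to move from one of its maximal cliques to the next.

\begin{lemma}\label{le:sparse}
If $\tw(G[X])\le t$, then $G$ has a minimal triangulation in which every clique
contains at most $t+1$ vertices of $X$.
\end{lemma}
\begin{proof}
Triangulate $G[X]$ as in Theorem~\ref{th:folk}(a), and make each vertex of
$V\sm X$ adjacent to all other vertices. Such a vertex lies on no induced cycle
of length at least four, so the result is a triangulation of $G$. Its cliques
contain at most $t+1$ vertices of $X$, and the same holds for any minimal
triangulation contained in it.
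\end{proof}

\begin{lemma}\label{le:nbhd}
Let $H$ be a minimal triangulation of $G$ and let $D\subseteq V$. If $N(D)$ is a
clique of $H$, then $N_H(D)=N(D)$.
\end{lemma}
\begin{proof}
The chordal graphs $H[N[D]]$ and $H\sm D$ meet in the clique $N(D)$, so their
union is chordal. The union contains $G$ and is contained in $H$, so it equals
$H$. Hence every edge of $H$ with an end in $D$ lies within $N[D]$.
\end{proof}

\begin{lemma}\label{le:descend}
Let $\Omega_0$ be a maximal clique of a minimal triangulation $H$ of $G$, let
$C$ be a component of $G\sm\Omega_0$, and let $S=N(C)$. Then $H$ has a maximal
clique $\Omega$ such that $S\subsetneq\Omega\subseteq S\cup C$ and $S=N(D)$ for
some component $D$ of $G\sm\Omega$.
\end{lemma}
\begin{proof}
Take the decomposition of $H$ from Theorem~\ref{th:folk}(b) and root it at
$\Omega_0$. The nodes whose bags meet $C$ form a subtree; let $\Omega$ be the
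bag of its top node. Each vertex of $S$ lies in $\Omega_0$ and in a bag of this
subtree, and therefore in $\Omega$. As $\Omega$ is a clique meeting $C$,
Lemma~\ref{le:nbhd} gives $S\subsetneq\Omega\subseteq N_H[C]=S\cup C$.

The maximal cliques $\Omega_0$ and $\Omega$ differ, so there is
$u\in\Omega_0\sm\Omega$. Let $D$ be the component of $G\sm\Omega$ containing
$u$. Since $D$ is connected, avoids $N(C)$, and contains $u\notin C$, it has no
vertex and no neighbor in $C$. Thus $N(D)\subseteq\Omega\sm C=S$. Conversely,
$u$ is adjacent in $H$ to all of $S\subseteq\Omega_0$, so
$S\subseteq N_H(D)=N(D)$ by Lemma~\ref{le:nbhd}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Given an $n$-vertex graph $G$, the set $\Pi_G$, and an integer $t\ge0$, a
largest set $X\subseteq V$ with $\tw(G[X])\le t$ can be found in time
$\cO(n^{t+3}|\Pi_G|)$.
\end{theorem}
\begin{proof}
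We build a list $\cL$ of pairs. For each $\Omega\in\Pi_G$, list $(V,\Omega)$.
Also, for each component $D$ of $G\sm\Omega$ with $N(D)\ne\Omega$, list
$(C,\Omega)$, where $C$ is the component of $G\sm N(D)$ that contains the first
vertex of $\Omega\sm N(D)$. There are at most $n|\Pi_G|$ pairs, and $\Omega$
meets $C$ in each of them.

For $C\subseteq V$ and $W\subseteq N(C)$ with $|W|\le t+1$, define
\begin{equation}\label{eq:f}
f(C,W)=\max_{\Omega,\,B}\Bigl(|B\cap C|+\sum_{D} f\bigl(D,B\cap N(D)\bigr)\Bigr).
\end{equation}
The maximum is over all $\Omega$ with $(C,\Omega)\in\cL$ and all
$B\subseteq\Omega$ with $|B|\le t+1$ and $B\sm C=W$; it is $0$ if there is no
such choice. The sum is over the components $D$ of $G[C\sm\Omega]$, which are
smaller than $C$. We show that $f(V,\emptyset)$ is the optimum.

\medskip\noindent\textbf{Step 1: The value is attained.}
We claim that there is a set $Y\subseteq C$ of size $f(C,W)$ such that
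$G[W\cup Y]$, with $W$ turned into a clique, has treewidth at most $t$. We use
induction on $|C|$. If there is no choice in~\eqref{eq:f}, take $Y=\emptyset$.
Otherwise fix maximizing $\Omega$ and $B$, let $Y_D\subseteq D$ be the set given
by induction for $(D,B\cap N(D))$, and put $Y=(B\cap C)\cup\bigcup_D Y_D$. Then
$|Y|=f(C,W)$ and $W\cup Y=B\cup\bigcup_D Y_D$. Turn all of $B\supseteq W$ into a
clique. No edge joins two different sets $Y_D$, so the resulting graph arises
from the clique $B$ by gluing on one graph of treewidth at most $t$ along each
$B\cap N(D)$. The claim follows from Theorem~\ref{th:folk}(c).

\medskip\noindent\textbf{Step 2: No solution is larger.}
Let $\tw(G[X])\le t$, and let $H$ be given by Lemma~\ref{le:sparse}. Suppose
that $C$ is $V$, or a component of $G\sm\Omega_0$ for some maximal clique
$\Omega_0$ of $H$. We show by induction on $|C|$ that
\[
f\bigl(C,X\cap N(C)\bigr)\ge|X\cap C|.
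\]
There is a maximal clique $\Omega$ of $H$ with $(C,\Omega)\in\cL$ and
$N(C)\subseteq\Omega\subseteq N[C]$. For $C=V$ any maximal clique will do.
Otherwise take the one from Lemma~\ref{le:descend}; the pair is listed because
$C$ is the component of $G\sm S$ containing $\Omega\sm S$.

Put $B=X\cap\Omega$. Then $|B|\le t+1$ and $B\sm C=X\cap N(C)$, so $\Omega,B$ is
a choice in~\eqref{eq:f}. Since $N(C)\subseteq\Omega$, each component $D$ of
$G[C\sm\Omega]$ is a component of $G\sm\Omega$, and hence
$B\cap N(D)=X\cap N(D)$. By induction, the value of this choice is at least
$|B\cap C|+\sum_D|X\cap D|=|X\cap C|$. In particular, $f(V,\emptyset)\ge|X|$.

\medskip\noindent\textbf{Step 3: Running time.}
Store $f$ in a trie, first by the characteristic vector of $C$ and then by the
sorted list of $W$, with missing entries read as $0$. Process the pairs
$(C,\Omega)$ in order of increasing $|C|$. It takes $\cO(n^2)$ time to construct
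a pair and to find the components $D$, their neighborhoods, and their places in
the trie. Each $B\subseteq\Omega$ with $|B|\le t+1$ then contributes to at most
one entry, $f(C,B\sm C)$, and costs $\cO(n(|B|+1))$ time. Since
$\sum_{i\le t+1}(i+1)\binom ni\le 2e\,n^{t+1}$, a pair costs $\cO(n^{t+2})$ in
total. Recording the maximizing choices lets us recover the set of Step~1.
\end{proof}

The only property of $\Pi_G$ used here is that it contains the maximal cliques
of $H$. Running the same algorithm on the family of all nonempty sets of at most
$t+1$ vertices therefore returns $V$ exactly when $\tw(G)\le t$. This gives a
proof of Theorem~\ref{th:acp} as well.

\section{Avoiding the enumeration of potential maximal cliques}\label{sec:exp}

We need two lemmas. The first bounds the size of a table. The second cuts from a
solution a part of nearly any prescribed size, in such a way that the rest hangs
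on a few small sets.

\begin{lemma}\label{le:count}
A graph with at most $n$ vertices has at most $n2^s$ connected sets whose closed
neighborhood has at most $s$ vertices.
\end{lemma}
\begin{proof}
Keep each vertex independently with probability $1/2$. Each of the sets in
question is a component of the resulting graph with probability at least
$2^{-s}$, and the expected number of components is at most $n$.
\end{proof}

\begin{lemma}\label{le:cut}
Let $F$ be a graph with $\tw(F)\le t$, and let $a$ and $k$ be integers with
$0\le a\le|V(F)|\le n$ and $k\ge1$. There are a set $P\subseteq V(F)$ and sets
$W_1,\dots,W_k\subseteq P$, each of at most $t+1$ vertices, such that
\begin{itemize}
\item[(i)] $a-n/2^k\le|P|\le a$;
\item[(ii)] $F$ still has treewidth at most $t$ after all the $W_i$ are turned
into cliques;
\item[(iii)] for each component $D$ of $F\sm P$, some $W_i$ contains $N_F(D)$.
\end{itemize}
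\end{lemma}
\begin{proof}
Take a tree decomposition $T$ of $F$ with bags of size at most $t+1$, and attach
a root with an empty bag. We may assume that every other bag has exactly one
vertex that is not in the bag of its parent: contract a node into its parent if
it has no such vertex, and subdivide the edge to the parent if it has several.
The non-root nodes then correspond bijectively to the vertices of $F$. Write
$T_c$ for the subtree consisting of a node $c$ and its descendants.

List the nodes in preorder, visiting the children $c$ of each node in
nondecreasing order of $|T_c|$. Let $T'$ consist of the first $a+1$ nodes, and
let $z$ be the last of them. Call a node of $T'$ \emph{open} if it has a child
outside $T'$. All open nodes lie on the path from the root to $z$; call them
$p_1,p_2,\dots$ from the root down.

Suppose that there are more than $k$ of them. For $i\le k$, let $c_i$ be the
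child of $p_i$ on this path. A child of $p_i$ outside $T'$ is visited after
$c_i$, so its subtree is at least as large as $T_{c_i}$. Hence $T_{c_i}$ contains
at most half of the proper descendants of $p_i$. As $p_{i+1}\in T_{c_i}$, we get
$|T_{c_k}|\le n/2^k$. In this case we delete the nodes of $T_{c_k}$ from $T'$,
after which only $p_1,\dots,p_k$ are open.

In either case $T'$ now has at most $k$ open nodes. Let $W_1,\dots,W_k$ be their
bags, padded with empty sets, and let $P$ be the union of all bags of $T'$. Then
$|P|=|T'|-1$, which gives (i). Property (ii) holds because the $W_i$ are bags.
For (iii), the nodes whose bags meet $D$ form a subtree disjoint from $T'$. It
lies in $T_c$ for some child $c\notin T'$ of an open node $p$. A vertex of
$N_F(D)$ occurs both in a bag of $T'$ and in a bag of $T_c$, so it belongs to
the bag of $p$.
\end{proof}

\begin{theorem}\label{th:exp}
Given an $n$-vertex graph $G$ and an integer $t\ge0$, a largest set
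$X\subseteq V$ with $\tw(G[X])\le t$ can be found in time
$1.71^n\cdot n^{\cO(t)}$.
\end{theorem}
\begin{proof}
Put $a=\lfloor0.2275n\rfloor$. The algorithm produces candidates and returns a
largest one. To begin with, every set $X$ with $|X|\le a$ and $\tw(G[X])\le t$
is a candidate. Then, for every sequence $W_1,\dots,W_{10}$ of sets of at most
$t+1$ vertices, we proceed as follows. Let $U=W_1\cup\dots\cup W_{10}$, and let
$G^+$ be obtained from $G$ by turning each $W_i$ into a clique.

\medskip\noindent\textbf{Step 1: The table.}
Call a connected set $D\subseteq V\sm U$ \emph{attachable} if $N(D)\cap U$ is a
clique of $G^+$ and $\tw(G^+[D\cup U])\le t$. For $R\subseteq V\sm U$, let
$h(R)$ be the largest size of a set $Y\subseteq R$ such that all components of
$G[Y]$ are attachable. Then $h(R)$ is the sum of $h(C)$ over the components $C$
of $G[R]$, and for connected $C$,
\begin{equation}\label{eq:h}
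h(C)=\begin{cases}
|C| & \text{if $C$ is attachable,}\\
\max_{v\in C}h(C\sm\{v\}) & \text{otherwise,}
\end{cases}
\end{equation}
because in the second case $Y$ must omit a vertex of $C$. We evaluate $h$ on
demand by these two rules. For each connected set that is met, we store its
value and an optimal $Y$. The table is kept until the sequence
$W_1,\dots,W_{10}$ changes.

\medskip\noindent\textbf{Step 2: Guessing a part of the solution.}
Go through all sets $P\supseteq U$ with $a-n/2^{10}\le|P|\le a$ and
$\tw(G^+[P])\le t$. For each of them, put
\[
R=V\sm\bigl(P\cup N(P\sm U)\bigr),
\]
find a set $Y$ attaining $h(R)$, and make $P\cup Y$ a candidate.

Every such candidate is a solution. A component $D$ of $G[Y]$ has no neighbor in
$P\sm U$, so its neighbors in $P$ form the clique $N(D)\cap U$ of $G^+$. Thus
$G^+[P\cup Y]$ arises from $G^+[P]$ by gluing on graphs of treewidth at most
$t$, and Theorem~\ref{th:folk}(c) applies.

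Some candidate is optimal. Let $X$ be an optimal solution; we may assume that
$|X|>a$. Apply Lemma~\ref{le:cut} to $F=G[X]$ with $k=10$, and consider the
resulting sets $W_i$ and $P$. By (ii) we have $\tw(G^+[X])\le t$, so by (i) the
set $P$ is tried. By (ii) and (iii), each component of $G[X\sm P]$ is attachable
and has no neighbor in $P\sm U$. Hence $X\sm P\subseteq R$ and
$|P|+h(R)\ge|X|$.

\medskip\noindent\textbf{Step 3: Running time.}
There are $n^{\cO(t)}$ sequences $W_1,\dots,W_{10}$; fix one. By the entropy
bound on binomial sums, the number of sets of at most $a$ vertices is at most
\[
\bigl(0.2275^{-0.2275}\cdot0.7725^{-0.7725}\bigr)^n<1.7096^n.
\]
This bounds the number of initial candidates and of sets $P$. Every connected
set $C$ entered in the table is contained in the set $R$ of some $P$, so it has
no vertex and no neighbor in $P\sm U$. Its closed neighborhood in $G\sm U$ is
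therefore contained in $V\sm P$, and
\[
|V\sm P|\le n-a+n/2^{10}\le0.7735n+1.
\]
By Lemma~\ref{le:count} applied to $G\sm U$, the table has at most
$2n\cdot2^{0.7735n}<2n\cdot1.7095^n$ entries. Each initial candidate, each set
$P$, and each entry needs one treewidth test (Theorem~\ref{th:acp}) and
polynomially many further operations, table lookups included. The total time is
$1.71^n\cdot n^{\cO(t)}$.
\end{proof}

\section{Conclusion and open questions}

We have proved both bounds of Fomin and Villanger on largest induced subgraphs
of bounded treewidth without the structure theory of potential maximal cliques.

Our results do not cover induced subgraph isomorphism, for which
\cite[Theorem~5]{FV10} states the time $n^{\cO(t)}(|\Pi_G|+|\Delta_G|)$ when the
pattern $F$ has treewidth $t$. For arbitrary such patterns, this bound would
imply $\mathrm{P}=\mathrm{NP}$ by a known reduction (see~\cite{Damaschke91}).
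Let $G$ consist of $q$ disjoint paths with $b-1$ vertices each, and let $F$
consist of disjoint paths with $a_1-1,\dots,a_r-1$ vertices, where all
$a_i\ge2$. Then $F$ is an induced subgraph of $G$ exactly when the numbers $a_i$
fit into $q$ bins of capacity $b$, which is strongly NP-hard to decide. Yet
$t\le1$, and the forest $G$ has only $\cO(n)$ potential maximal cliques and
minimal separators. This example does not rule out an exponential bound. Can the
method of Section~\ref{sec:exp} solve induced subgraph isomorphism in time
$1.71^n\cdot n^{\cO(t)}$?

The base in Theorem~\ref{th:exp} comes from guessing $P$ with no regard to the
edges of $G$. Minimal separators can be listed in time $\cO(1.6181^n)$ by
following edges~\cite{FV12}. Can the same base be reached here, for all $t$, by
an equally short argument?

\begin{thebibliography}{99}\small

\bibitem{ACPRS24}
T.~Abrishami, M.~Chudnovsky, M.~Pilipczuk, P.~Rz\k{a}\.zewski, and P.~Seymour.
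Induced subgraphs of bounded treewidth and the container method.
\emph{SIAM J. Comput.} 53 (2024), 624--647.

\bibitem{ACP87}
S.~Arnborg, D.~G. Corneil, and A.~Proskurowski.
Complexity of finding embeddings in a $k$-tree.
\emph{SIAM J. Algebraic Discrete Methods} 8 (1987), 277--284.

\bibitem{BFPV16}
I.~Bliznets, F.~V. Fomin, M.~Pilipczuk, and Y.~Villanger.
Largest chordal and interval subgraphs faster than $2^n$.
\emph{Algorithmica} 76 (2016). arXiv:1311.4055.

\bibitem{BT01}
V.~Bouchitt\'e and I.~Todinca.
Treewidth and minimum fill-in: grouping the minimal separators.
\emph{SIAM J. Comput.} 31 (2001), 212--232.

\bibitem{Damaschke91}
P.~Damaschke.
Induced subgraph isomorphism for cographs is NP-complete.
In \emph{WG 1990}, LNCS 484, Springer, 1991.

\bibitem{Diestel}
R.~Diestel. \emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{FGLS19}
F.~V. Fomin, S.~Gaspers, D.~Lokshtanov, and S.~Saurabh.
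Exact algorithms via monotone local search.
\emph{J. ACM} 66 (2019).

\bibitem{FKTV08}
F.~V. Fomin, D.~Kratsch, I.~Todinca, and Y.~Villanger.
Exact algorithms for treewidth and minimum fill-in.
\emph{SIAM J. Comput.} 38 (2008), 1058--1079.

\bibitem{FTV15}
F.~V. Fomin, I.~Todinca, and Y.~Villanger.
Large induced subgraphs via triangulations and CMSO.
\emph{SIAM J. Comput.} 44 (2015), 54--87.

\bibitem{FV10}
F.~V. Fomin and Y.~Villanger.
Finding induced subgraphs via minimal triangulations.
In \emph{STACS 2010}. Theorem numbers refer to arXiv:0909.5278.

\bibitem{FV12}
F.~V. Fomin and Y.~Villanger.
Treewidth computation and extremal combinatorics.
\emph{Combinatorica} 32 (2012). arXiv:0803.1321.

\bibitem{KKS97}
T.~Kloks, D.~Kratsch, and J.~Spinrad.
On treewidth and minimum fill-in of asteroidal triple-free graphs.
\emph{Theoret. Comput. Sci.} 175 (1997), 309--335.

\bibitem{LVV14}
D.~Lokshtanov, M.~Vatshelle, and Y.~Villanger.
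Independent set in $P_5$-free graphs in polynomial time.
In \emph{SODA 2014}.

\bibitem{PS97}
A.~Parra and P.~Scheffler.
Characterizations and algorithmic applications of chordal graph embeddings.
\emph{Discrete Appl. Math.} 79 (1997), 171--188.

\bibitem{Razgon06}
I.~Razgon.
Exact computation of maximum induced forest.
In \emph{SWAT 2006}, LNCS 4059, 160--171.

\bibitem{Robson86}
J.~M. Robson.
Algorithms for maximum independent sets.
\emph{J. Algorithms} 7 (1986), 425--440.

\bibitem{WW26}
M.~Wu and M.~Wang.
Counting feedback vertex sets of all sizes in subexponential time, conditionally.
arXiv:2611.02548, 2026.

\end{thebibliography}
\end{document}
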